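\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\def\RR{{\mathbb R}}\def\CC{{\mathbb C}}
\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}\def\cY{{\mathcal Y}}\def\mC{{\mathfrak C}}
\def\eps{\varepsilon}\def\one{\mathbf 1}

\begin{document}
\title{Optimal improbability estimates for vortex collapses\\ in the Euler and quasi-geostrophic models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article estimates the measure of the initial data for which two planar point-vortices come within distance $\eps$ before a given time. On bounded sets of data with bounded energy, we prove that this measure is $O(\eps^2)$ and that this rate is optimal. For the Euler model no hypothesis on the intensities is needed, and the rate is attained exactly when three intensities satisfy $1/a_i+1/a_j+1/a_k=0$. Under the hypothesis of Godard-Cadillac's improbability theorem, the same rate holds for all the quasi-geostrophic models and for all more singular power laws. Two further results extend the range of that theorem. It holds for a kernel with an arbitrary singularity, and it holds for $N$ quasi-geostrophic vortices with arbitrary intensities when $s>1-1/(N-1)$.
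\end{abstract}

\section{Introduction}

\subsection{Collapses for the Euler and surface quasi-geostrophic equations}
The planar transport equations
\begin{equation}\tag{SQG}\label{SQG}
\partial_t\omega+v\cdot\nabla\omega=0,\qquad v=\nabla^\perp(-\Delta)^{-s}\omega,\qquad 0<s\le1,
\end{equation}
comprise the Euler equation ($s=1$) and the surface quasi-geostrophic models ($s<1$). Replacing $\omega$ by a finite sum of Dirac masses leads to the point-vortex system. Its solutions need not be global. Three vortices can collapse in finite time~\cite{Aref,BB}, even in the presence of other vortices~\cite{GP1,GP2}. For near-collisions of three Euler vortices, see~\cite{GS}.

Collapses are expected to be improbable, meaning that the corresponding initial data have measure zero. For bounded domains we refer to~\cite{DP,Donati}. In the plane, Marchioro and Pulvirenti~\cite[Chap.\,4]{MP} proved this for $s=1$ when no partial sum of the intensities vanishes. Their theorem was extended to $s>1/2$ in~\cite{GR,Ros}. Godard-Cadillac~\cite{GC} reached all $s\in(0,1]$, allowed the total sum to vanish, and conjectured that no hypothesis on the intensities is necessary. His proof bounds the measure of the data that come $\eps$-close to a collapse by
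\begin{equation}\label{old}
C\eps\quad(s>\tfrac12),\qquad C\eps|\log\eps|\quad(s=\tfrac12),\qquad C\eps^{2s}\quad(s<\tfrac12).
\end{equation}
Later works give the H\"older regularity of the trajectories up to a collapse~\cite{DG} and conditions on the intensities that exclude collapses~\cite{Zb}.

The present work determines the optimal rate in~\eqref{old} for data of bounded energy. It is $\eps^2$ for every $s$, and in the Euler case we obtain it for all intensities. We also remove all restrictions on the singularity of the kernel from the improbability theorem, and we prove the conjecture of~\cite{GC} for a range of quasi-geostrophic exponents depending on $N$.

\subsection{The point-vortex system}
Let $N\ge3$ and let $a_1,\dots,a_N$ be non-zero intensities. The system reads
\begin{equation}\label{PV}
\frac{d}{dt}x_i=\sum_{j\ne i}a_jK(x_i-x_j),\qquad K(x)=G'(|x|)\frac{x^\perp}{|x|},
\end{equation}
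where $x_i\in\RR^2\simeq\CC$ and the kernel profile satisfies
\begin{equation}\label{G}
G\in\mathcal C^{1,1}_{loc}\big((0,\infty)\big),\qquad\sup_{r\ge1}|G'(r)|<\infty .
\end{equation}
The \emph{$\alpha$-model} is the case $G(r)=\log r$ for $\alpha=1$ and $G(r)=r^{1-\alpha}/(1-\alpha)$ for $\alpha>1$. Up to a common factor in the intensities, \eqref{SQG} corresponds to $\alpha=3-2s\in[1,3)$.

For $X=(x_1,\dots,x_N)$ we set $r_{ij}=|x_i-x_j|$ and $d(X)=\min_{i\neq j}r_{ij}$. When $d(X)>0$, the maximal solution is denoted by $S^tX$, $0\le t<T_X$. A \emph{cluster} is a non-empty set $P$ of indices, which we identify with the corresponding vortices. We put
\[
a(P)=\sum_{i\in P}a_i,\quad M_P=\sum_{i\in P}a_ix_i,\quad H_P=\sum_{\{i,j\}\subseteq P}a_ia_jG(r_{ij}),\quad L_P=\sum_{\{i,j\}\subseteq P}a_ia_jr_{ij}^2 .
\]
The interactions inside $P$ preserve $M_P$, $H_P$ and $L_P=a(P)\sum_{i\in P}a_i|x_i|^2-|M_P|^2$. In particular the energy $H=H_{\{1,\dots,N\}}$ is conserved, and $a_i\dot x_i=\nabla^\perp_{x_i}H$. A cluster is \emph{neutral} if $a(P)=0$. Otherwise it has a \emph{center} $M_P/a(P)$. The hypothesis of~\cite{GC} is
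\begin{equation}\label{NN}
a(P)\ne0\qquad\text{for every cluster }P\ne\{1,\dots,N\}.
\end{equation}

\begin{definition}[Collapses and $\eps$-collapses]
The set of collapses is $\mC=\{X:T_X<\infty\}$. The set $\mC_{T,\eps}$ consists of the data such that $d(S^tX)\le\eps$ for some $t\in[0,T]\cap[0,T_X)$. Given $T,\rho,E>0$, we set
\[
\mu(\eps)=\cL^{2N}\big(\mC_{T,\eps}\cap\cB(0,\rho)^N\big),\qquad
\mu_E(\eps)=\cL^{2N}\big(\mC_{T,\eps}\cap\cB(0,\rho)^N\cap\{|H|\le E\}\big),
\]
where $\cL^{2N}$ is the Lebesgue measure and $\cB(0,\rho)$ is the disc of radius $\rho$.
\end{definition}

A datum with $T_X\le T$ belongs to every $\mC_{T,\eps}$. Every compact subset of $\{d>0\}$ lies in some $\cB(0,\rho)^N\cap\{|H|\le E\}$. Hence $\mC$ is negligible as soon as $\mu_E(\eps)\to0$ for all $T,\rho,E$.

\section{Main results}
In the following statements $\eps>0$ is small and the constants $c,C>0$ do not depend on it.

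\subsection{The optimal estimate for Euler point-vortices}
We call three distinct indices a \emph{resonant triple} if $1/a_i+1/a_j+1/a_k=0$. This is the classical condition for the collapse of three isolated Euler vortices~\cite{Aref}.

\begin{theorem}[Optimal rate for arbitrary intensities]\label{thm:euler}
Let $\alpha=1$ and let the intensities be any non-zero numbers. For all $T,\rho,E>0$,
\[
\mu_E(\eps)\le C\eps^2 .
\]
If there is a resonant triple, then $\mu_E(\eps)\ge c\,\eps^2$ for some $T,\rho,E$. If there is none, then $\mu_E(\eps)=o(\eps^2)$ for all $T,\rho,E$.
\end{theorem}

Neutral clusters can travel a distance of order $1/\eps$ before the first $\eps$-collapse, so the uniform bounds on the trajectories used in~\cite{MP,GC} are not available. We prove instead that the reachable part of an energy shell has a volume bounded independently of $\eps$.

\subsection{The optimal estimate for quasi-geostrophic point-vortices}

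\begin{theorem}[Optimal rate for all exponents]\label{thm:alpha}
Let $\alpha\ge1$ and assume~\eqref{NN}. For all $T,\rho,E>0$,
\[
\mu_E(\eps)\le C\eps^2\qquad\text{and}\qquad\mu(\eps)\le C\eps^{4/(1+\alpha)} .
\]
For every $\alpha\geq1$ and $N\ge3$ there are intensities satisfying~\eqref{NN}, and $T,\rho,E$, such that $\mu_E(\eps)\ge c\,\eps^2$.
\end{theorem}

The exponent $4/(1+\alpha)$ equals $2/(2-s)$, so \eqref{old} is improved for every $s$ even without a bound on the energy. The data with $d(X)\le\eps$ already give $\mu(\eps)\ge c\,\eps^2$. This exponent is therefore optimal for $\alpha=1$; we do not know whether it is for $\alpha>1$. The lower bounds on $\mu_E$ in both theorems come from data in a fixed compact subset of $\{d>0\}$.

\subsection{Quasi-geostrophic point-vortices with neutral clusters}

\begin{theorem}[Arbitrary intensities and unbounded energy]\label{thm:neutral}
Let $\alpha\ge1$ and let the intensities be any non-zero numbers. For all $T,\rho>0$,
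\[
\mu(\eps)\le C\,\eps^{2-(N-1)(\alpha-1)}\,|\log\eps|^C .
\]
In particular $\cL^{2N}(\mC)=0$ when $1-\frac1{N-1}<s\le1$.
\end{theorem}

We do not settle the improbability of collapses when \eqref{NN} fails and $(N-1)(\alpha-1)\ge2$. In that case Lemma~\ref{lem:energy} below shows that the diameter of $S^tX$ is unbounded on $[0,T_X)$ for almost every $X\in\mC$.

\subsection{Improbability for an arbitrary kernel}
The bound~\eqref{old} degenerates at $\alpha=3$, and Theorem~\ref{thm:alpha} shows that nothing happens at this value. In fact the singularity of the kernel plays no role in the qualitative statement.

\begin{theorem}[No hypothesis on the singularity]\label{thm:kernel}
Let $G$ be any profile satisfying~\eqref{G}, and assume~\eqref{NN}. Then $\cL^{2N}(\mC)=0$.
\end{theorem}

\section{Outlines of the proofs}
This section states the intermediate lemmas and deduces Theorems~\ref{thm:euler}--\ref{thm:neutral} from them. The lemmas, together with Theorem~\ref{thm:kernel}, are proved in Section~\ref{sec:proofs}. We write $u\lesssim v$ for $u\le Cv$, $u\asymp v$ for $u\lesssim v\lesssim u$, and $u\lessapprox v$ for $u\le C|\log\eps|^Cv$.

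\subsection{Two general tools}
The map $S^t$ is injective and measure preserving on $\{T_X>t\}$. For a Borel function $f\ge0$, the Markov inequality and the Fubini theorem thus give
\begin{equation}\label{liouville}
\cL^{2N}\Big\{X:\int_0^{\min(T,T_X)}f(S^tX)\,dt\ge c\Big\}\le\frac Tc\int f .
\end{equation}
This principle underlies~\cite{DP,MP,GC} and, in the form of flux estimates, the improbability theorems of celestial mechanics~\cite{Saari,FK}. It also holds on the space $\cY$ of configurations modulo translations. Indeed the reduced vector field is divergence-free for the measure $\prod_{j\ne i}d(x_j-x_i)$, which does not depend on $i$.

The second tool is a rescaled form of the uniform relative bound of~\cite{GC}, whose argument goes back to~\cite{MP}. See also~\cite{DG,Zb}.

\begin{lemma}[Uniform continuity]\label{lem:cont}
Assume~\eqref{G} and~\eqref{NN}. Let $\delta>0$ and $0\le t<t'<T_X$ satisfy $(t'-t)\sup_{r\ge\delta}|G'(r)|\le\delta$. Then each $x_i-x_j$ varies by at most $C\delta$ on $[t,t']$, where $C$ depends only on the intensities.
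\end{lemma}

Taking $\delta$ large shows that, under~\eqref{NN}, the diameter of the system grows by a bounded amount in time $T$.

\subsection{Outline of the proof for Theorems~\ref{thm:euler} and~\ref{thm:neutral}}\label{sec:outline}

\subsubsection{Normalization}
Divide the lengths by $\lambda=\rho\,\eps^{(1-\alpha)/2}$ and the time by $\rho^2$, and write $\eps$ and $T$ again for $\eps/\lambda$ and $T/\rho^2$. The vortices now start in the unit disc, and the kernel becomes $K(x)=\eps^{\alpha-1}x^\perp/|x|^{1+\alpha}$. It satisfies
\begin{equation}\label{K}
|K(x)|\le\frac1{|x|},\qquad|K(x)-K(y)|\lesssim\frac{|x-y|}{|x|\,|y|}\qquad\text{for }|x|,|y|\ge\eps .
\end{equation}
This normalization is in force in Lemmas~\ref{lem:cost}--\ref{lem:integral}. For $\alpha=1$ it leaves the kernel unchanged and adds a constant to $H$.

\subsubsection{The cost of an $\eps$-collapse}
Given constants $A_1>A>e^3$, define $f=f_1+f_2+f_3+f_4$ by
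\begin{align*}
f_1&=\sum_{P\text{ neutral},\ \#P\in\{2,3\}}\one_{\{\diam P\le A_1\eps\}}\sum_{i\in P,\,l\notin P}r_{il}^{-2},\\
f_2&=\sum_{P\text{ non-neutral},\ \#P=2}\one_{\{\diam P\le e^3\eps,\ \dist(P,P^c)\ge A\eps\}},\\
f_3&=\sum_{P\text{ non-neutral},\ \#P=3}\eps^{-2}\,\one_{\{\diam P\le2A\eps\}},\\
f_4&=\sum_{\substack{i,j,k,l\text{ distinct}\\a_i+a_j\ne0}}\one_{\{r_{ij}\le e^3\eps,\ r_{ik}\le2,\ r_{il}\le3\}}\;\frac{\eps}{r_{ik}r_{il}}\Big(\frac1{r_{il}}+\frac1{r_{kl}}\Big).
\end{align*}

\begin{lemma}[Cost of an $\eps$-collapse]\label{lem:cost}
For every large enough $A$ there are $A_1$ and $c>0$ with the following property. If $d(X)\ge A_1\eps$ and $\tau$ is the first time at which $d(S^\tau X)=\eps$, then $\int_0^\tau f(S^tX)\,dt\ge c$.
\end{lemma}

The proof corrects $\log r_{ij}$ by means of first integrals of the three-vortex problem, which cancels the strain exerted on a close pair by a third vortex.

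\subsubsection{The reachable configurations}
A \emph{test function} is a function $\varphi\in\mathcal C^2(\RR^2)$ that has a bounded Hessian and vanishes on the unit disc. We set $[\varphi]=\sup_{x\in\RR^2,\,|\xi|=1}|\xi^\perp\cdot\nabla^2\varphi(x)\xi|$. This seminorm only involves the trace-free part of the Hessian.

Given $\Lambda\ge1$ and non-zero intensities $b_1,\dots,b_n$, let $\cA$ be the set of $X\in\RR^{2n}$ such that
\[
\max_i|x_i|\le\frac\Lambda\eps\qquad\text{and}\qquad\Big|\sum_ib_i\varphi(x_i)\Big|\le\Lambda\|\nabla^2\varphi\|_\infty\quad\text{for all test functions}.
\]
Define $\cA^\sharp$ in the same way, with the last bound replaced by $\Lambda\big([\varphi]+\eps^2\|\nabla^2\varphi\|_\infty\big)$. A set of type $\cA^\sharp$ is contained in a set of type $\cA$. The symmetrization of Delort and Schochet~\cite{Delort,Sch}, also used in~\cite{GC}, gives
\[
\Big|\frac d{dt}\sum_ia_i\varphi(x_i)\Big|=\Big|\sum_{i<j}a_ia_j\big(\nabla\varphi(x_i)-\nabla\varphi(x_j)\big)\cdot K(x_i-x_j)\Big|\lesssim[\varphi]
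\]
as long as $d\ge\eps$, and the speeds are then $O(1/\eps)$. Thus a solution that starts in the unit disc and has its first $\eps$-collapse at a time $\tau\in(0,T]$ stays, on $[0,\tau]$, in
\[
\Omega:=\cA^\sharp\cap\{d\ge\eps\},
\]
where $b=a$ and $\Lambda$ is independent of $\eps$. We also need the truncated energy
\[
H^\flat(X)=\sum_{i<j}b_ib_j\log\min(r_{ij},1).
\]

\begin{lemma}[Reachable volume]\label{lem:volume}
We have $\cL^{2n}(\cA)\lessapprox1$. Moreover $\sum_{i<j}b_ib_j\log r_{ij}=H^\flat+O(1)$ on $\cA\cap\{d>0\}$.
\end{lemma}

\begin{lemma}[Reachable volume in an energy shell]\label{lem:shell}
There is a bounded function $V$, independent of $\eps$ and tending to $0$ at $\pm\infty$, such that for all $h\in\RR$,
\[
\cL^{2n}\big(\cA^\sharp\cap\{|H^\flat-h|\le1\}\big)\le V(h).
\]
\end{lemma}

These two lemmas allow us to integrate the cost.

\begin{lemma}[Integral of the cost]\label{lem:integral}
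Let $A$ be large enough.

$(i)$ We have $\int_\Omega f\lessapprox\eps^2$.

$(ii)$ If $\alpha=1$, then $\int_{\Omega\cap\{|H|\le E\}}f\lesssim\eps^2$. This integral is $o(\eps^2)$ if there is no resonant triple.
\end{lemma}

We now apply~\eqref{liouville} to $f\one_\Omega$. The data with $d(X)<A_1\eps$ have measure $O(\eps^2)$, so the normalized set of $\eps$-collapses has measure $\lessapprox\eps^2$. In the original variables this reads $\mu(\eps)\lessapprox\lambda^{2N}(\eps/\lambda)^2$, which is Theorem~\ref{thm:neutral}.

For $\alpha=1$ we use $f\one_{\Omega\cap\{|H|\le E\}}$ instead. If a datum in the unit disc has $|H|\le E$ and one distance below $A_1\eps$, then a second distance is below $\eps^{c}$ for some $c>0$. Such data have measure $o(\eps^2)$. This proves the upper bounds of Theorem~\ref{thm:euler}.

\subsection{Outline of the proof for Theorem~\ref{thm:alpha}}
The time derivative of $r_{ij}^2$ is, up to its sign, the derivative of $H$ along the Hamiltonian flow of $r_{ij}^2$. The orbits of that flow are circles or lines, on which $H$ oscillates a bounded number of times. This gives a bound that does not involve the size of the velocities.

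\begin{lemma}[Flux in an energy shell]\label{lem:energy}
Let $\alpha>1$, let the intensities be arbitrary, and let $T,D>0$. There is $C$ such that the following holds whenever $1\le E\le\eps^{1-\alpha}/C$. The data in $\cY$ with $|H|\le E$ that reach $\{d\le\eps\}$ by time $T$, with a diameter at most $D$ until then, have measure at most $CE\eps^2$.
\end{lemma}

Assume~\eqref{NN}. By Lemma~\ref{lem:cont} the condition on the diameter is automatic for some $D$, so $\mu_E(\eps)\lesssim E\eps^2$ for $\alpha>1$ and $E$ in the above range. Now take $\delta=\eps^{2/(1+\alpha)}$ and $E=\delta^{1-\alpha}$. Since $|H|>E$ implies $d\lesssim\delta$, we get $\mu(\eps)\lesssim E\eps^2+\delta^2=2\eps^{4/(1+\alpha)}$.

For $\alpha=1$ we use Lemma~\ref{lem:cost} and~\eqref{liouville} on a bounded subset of $\cY\cap\{d\ge\eps\}$. There $f_1=0$ by~\eqref{NN}, the integrals of $f_2$ and $f_3$ are $O(\eps^2)$, and that of $f_4$ is $O(\eps^3|\log\eps|)$. Hence $\mu(\eps)\lesssim\eps^2$.

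\subsection{Outline of the proof for the lower bounds}
The conditions in the next lemma are those of a self-similar collapse of three vortices~\cite{Aref,BB,DG}.

\begin{lemma}[Lower bound]\label{lem:lower}
Let $\alpha\ge1$. Suppose that some non-flat triangle has sides $\bar r_{12}$ and $\bar r_{13}\ne\bar r_{23}$ with
\begin{equation}\label{triangle}
\sum_{1\le i<j\le3}a_ia_j\bar r_{ij}^{\,2}=\sum_{1\le i<j\le3}a_ia_j\bar r_{ij}^{\,1-\alpha}=0 .
\end{equation}
Then, for any $a_4,\dots,a_N$, there are $T>0$ and a compact subset of $\{d>0\}$ whose intersection with $\mC_{T,\eps}$ has measure at least $c\,\eps^2$.
\end{lemma}

Let $\alpha=1$ and let $\{1,2,3\}$ be resonant, for instance with intensities $2,2,-1$. Then $a_1+a_2\neq0$, and $a_1a_2+a_1a_3|w|^2+a_2a_3|w-1|^2=0$ defines a circle through $e^{\pm i\pi/3}$. Any non-real point $w$ of this circle with $|w|\ne|w-1|$ gives a suitable triangle $(0,1,w)$.

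Let $\alpha>1$ and take any non-flat scalene triangle. Choose $(1/a_1,1/a_2,1/a_3)$ to be the cross product of $(\bar r_{23}^{\,2},\bar r_{13}^{\,2},\bar r_{12}^{\,2})$ and $(\bar r_{23}^{\,1-\alpha},\bar r_{13}^{\,1-\alpha},\bar r_{12}^{\,1-\alpha})$. Its components are non-zero and~\eqref{triangle} holds. The triple $P=\{1,2,3\}$ is not neutral, since otherwise $0=L_P=-|M_P|^2$ and the triangle would be flat. No pair is neutral either: if $a_1=-a_2$, then~\eqref{triangle} forces $\bar r_{23}^{\,2}-\bar r_{13}^{\,2}$ and $\bar r_{23}^{\,1-\alpha}-\bar r_{13}^{\,1-\alpha}$ to have the same sign.

In these examples~\eqref{NN} holds for generic $a_4,\dots,a_N$. This completes Theorems~\ref{thm:euler} and~\ref{thm:alpha}.

\section{Technical proofs}\label{sec:proofs}

\subsection{Proofs for a general kernel}

\subsubsection{Proof of Lemma~\ref{lem:cont}}
We show by downward induction on $n=N,\dots,2$ that there is $c_n\ge1$ with the following property. If at a time $t_0\in[t,t']$ the system is partitioned into $n$ clusters at mutual distances at least $4c_n\delta$, then no vortex moves by more than $c_n\delta$ on $[t_0,t']$.

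As long as the displacements are at most $c_n\delta$, the clusters remain $2c_n\delta$ apart. They are non-neutral, so their centers move by $O(\delta)$. This settles the case $n=N$. For $n<N$, let $t_1\ge t_0$ be the first time at which one of the clusters has diameter at least $4Nc_{n+1}\delta$. Until $t_1$, or until $t'$ if there is no such time, the displacements are $O(c_{n+1}\delta)$. At time $t_1$ that cluster splits into two parts at distance at least $4c_{n+1}\delta$. If $c_n/c_{n+1}$ is large, the property for $n+1$ applies from $t_1$ on and gives the property for $n$.

Finally, the relative positions vary by $O(c_2\delta)$ until the first time at which the whole system has diameter at least $4Nc_2\delta$. After that time the property for $n=2$ applies.\qed

\subsubsection{Proof of Theorem~\ref{thm:kernel}}
We work in $\cY$. If $T_X<\infty$, Lemma~\ref{lem:cont} shows that the relative positions converge as $t\to T_X$. The limit has two coinciding vortices, since otherwise the solution could be continued. So there are a cluster $P$ with $\#P\ge2$ and an integer $n$ such that
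\begin{itemize}
\item $T_X\le n$, and the diameter of the system is at most $n$ on $[0,T_X)$;
\item $\diam P\to0$ as $t\to T_X$, and $\dist(P,P^c)\ge1/n$ for $t\ge T_X-1/n$.
\end{itemize}
The last condition is void if $P^c=\emptyset$. It suffices to prove that the set $\mC(P,n)$ of these data is negligible.

Let $\delta>0$ and choose $\tau\in(0,1/n]$ with $\tau\sup_{r\ge\delta}|G'|\le\delta$. Suppose that $X\in\mC(P,n)$ and $k\tau<T_X\le(k+1)\tau$. On $[k\tau,T_X)$ we have $\diam P\lesssim\delta$ by Lemma~\ref{lem:cont}. Only the vortices outside $P$ make $L_P$ vary, and they induce bounded velocities on $P$. Hence $|\frac d{dt}L_P|\lesssim\delta$. (This almost conservation is used in~\cite{Zb} to exclude some Euler collapses.) Since $L_P\to0$,
\[
S^{k\tau}X\in\big\{\diam\le n,\ |L_P|\le C\delta\tau\big\}.
\]
The function $L_P$ is a non-zero Hermitian form on $\cY\simeq\CC^{N-1}$. In suitable unitary coordinates it equals $\sum_j\lambda_j|\zeta_j|^2$ with $\lambda_1\ne0$. When the other coordinates are fixed, $\zeta_1$ is confined to an annulus or a disc of area $O(\delta\tau)$. So the above set has measure $O(\delta\tau)$.

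The flow preserves the measure and there are $O(1/\tau)$ values of $k$. Therefore $\mC(P,n)$ has outer measure $O(\delta)$, with a constant independent of $\delta$ and $\tau$. We conclude by letting $\delta\to0$.\qed

\subsection{Proofs of the lemmas for Theorems~\ref{thm:euler} and~\ref{thm:neutral}}

\subsubsection{Proof of Lemma~\ref{lem:cost}}
\textbf{Step 1: neutral triples.} Let $P=\{1,2,3\}$ be neutral, with $a_1a_2>0$. The shapes of triangles, up to direct similarities, form a sphere. The vector $M_P$ is translation invariant and vanishes at a single shape, for which $x_3$ lies strictly between $x_1$ and $x_2$. Near this shape, define
\[
\varrho=\exp\Big(\frac{H_P}{a_1a_2+a_1a_3+a_2a_3}\Big)\quad(\alpha=1),\qquad\varrho=|H_P|^{1/(1-\alpha)}\quad(\alpha>1).
\]
The denominator equals $-\frac12\sum_{i\in P}a_i^2\ne0$. For $\alpha>1$ we have $H_P\ne0$ at this shape, because $r_{13}<r_{12}$, $a_1a_3<-a_1a_2$ and $a_2a_3<0$. Thus $\varrho$ is a smooth positive first integral of the three-vortex system, homogeneous of degree one.

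Take a small closed disc of shapes around the zero of $M_P$, and $c_0>0$ such that $c_0\varrho<|M_P|$ on its boundary. Put $Z=\max(|M_P|,c_0\varrho)$ on this disc and $Z=|M_P|$ elsewhere. Then $Z\asymp\diam P$. Both first integrals are translation invariant and have bounded gradients where they are used. If $u$ is the velocity field of the vortices outside $P$, then~\eqref{K} gives, for almost every $t\le\tau$,
\[
\Big|\frac d{dt}\log Z\Big|\lesssim\frac{\max_{i,j\in P}|u(x_i)-u(x_j)|}{\diam P}\lesssim\sum_{i\in P,\,l\notin P}r_{il}^{-2}.
\]
Suppose that $\diam P\le2A\eps$ at some time in $[0,\tau]$. Since the last earlier time at which $\diam P=A_1\eps$, the function $\log Z$ has dropped by at least $1$, provided $A_1/A$ is large. Then $\int_0^\tau f_1\,dt\gtrsim1$. We may therefore assume that every neutral triple has diameter larger than $2A\eps$ on $[0,\tau]$.

\medskip\noindent\textbf{Step 2: the corrected distance.} Choose $i,j$ with $r_{ij}(\tau)=\eps$. We work on the interval $[\tau',\tau]$, where $\tau'$ is the last time before $\tau$ at which $r_{ij}=e^3\eps$. There $r_{il}\asymp r_{jl}$ for all $l\ne i,j$. If $a_i+a_j=0$, then $|\frac d{dt}\log r_{ij}|\lesssim f_1$ by~\eqref{K}, and we are done. Assume now that $a_i+a_j\ne0$.

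For $k\ne i,j$, set $P=\{i,j,k\}$, $b=a_k(a_i+a_j)$ and $w_k=(x_j-x_i)/(x_k-x_i)\in\CC$. We have $L_P=r_{ik}^2(a_ia_j|w_k|^2+a_ia_k+a_ja_k|1-w_k|^2)$. Hence, for small $w_k$,
\[
\frac{H_P-b\,G\big(\sqrt{L_P/b}\,\big)}{a_ia_j}=G(r_{ij})+r_{ik}^{1-\alpha}\,\Phi_k(w_k),
\]
where $\Phi_k$ is smooth and $\Phi_k(0)=0$. Applying $\log\circ\,G^{-1}$ gives a first integral $\log r_{ij}+\psi_k(w_k)$ of the three-vortex system $P$, with
\[
\psi_k=\Phi_k\quad(\alpha=1),\qquad\psi_k(w)=\frac{\log\big(1+(1-\alpha)|w|^{\alpha-1}\Phi_k(w)\big)}{1-\alpha}\quad(\alpha>1).
\]
The function $\psi_k$ is $\mathcal C^1$ near $0$ and vanishes at $0$. We truncate it, without changing it on some disc $\{|w|<w_\ast\}$, so that $\psi_k\in\mathcal C^1_c(\CC)$ and $|\psi_k|\le1/N$. Let $\chi:\RR_+\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The function
\[
F=\log r_{ij}+\sum_{k\ne i,j}\chi(r_{ik})\,\psi_k(w_k)
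\]
drops by at least $1$ on $[\tau',\tau]$. It remains to check that $|\dot F|\lesssim f$ there.

\medskip\noindent\textbf{Step 3: the derivative of $F$.} Suppose first that some vortex $k$ is at distance less than $A\eps$ from $\{i,j\}$. The triple $\{i,j,k\}$ has diameter at most $2A\eps$, so it is non-neutral. The speeds and $|\nabla F|$ are $O(1/\eps)$, whence $|\dot F|\lesssim\eps^{-2}\le f_3$.

Otherwise $f_2\ge1$, and $|w_k|<w_\ast$ for all $k$ if $A$ is large. Let $D_k$ be the derivative along the three-vortex system $\{i,j,k\}$. Let $D_{k,l}$ be the derivative along the velocity $u_l=a_lK(\cdot-x_l)$ induced on these three vortices by a fourth one. The interaction between $i$ and $j$ does not change $r_{ij}$, so
\[
\dot F=\sum_kD_k\big(\log r_{ij}+\chi\psi_k\big)+\sum_k\sum_{l\ne i,j,k}D_{k,l}(\chi\psi_k).
\]
By construction, $D_k(\log r_{ij}+\chi\psi_k)=(1-\chi)D_k\log r_{ij}+\psi_k\chi'D_kr_{ik}$. This vanishes for $r_{ik}<1$. It is $O(1)$ for $r_{ik}\ge1$, by~\eqref{K} and because $|\psi_k|\lesssim\eps$ there. Likewise $\psi_k\chi'D_{k,l}r_{ik}=O(1)$. Finally,
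\[
|D_{k,l}w_k|=|w_k|\,\Big|\frac{u_l(x_j)-u_l(x_i)}{x_j-x_i}-\frac{u_l(x_k)-u_l(x_i)}{x_k-x_i}\Big|\lesssim\frac\eps{r_{ik}r_{il}}\Big(\frac1{r_{il}}+\frac1{r_{kl}}\Big).
\]
This term only matters when $r_{ik}\le2$, and it is then $O(1)$ if $r_{il}>3$. Therefore $|\dot F|\lesssim f_2+f_4$.\qed

\subsubsection{Proof of Lemma~\ref{lem:volume}}\label{sec:tree}
Let $X\in\cA$ and add a point $x_0=0$ of intensity $0$. Take a spanning tree of minimal length on $x_0,\dots,x_n$, rooted at $x_0$, which we picture at the top. An edge is \emph{long} if its length is at least a large constant $R_0\ge2$. List the long edges as $e_1,\dots,e_m$, with lengths $\ell_1\le\dots\le\ell_m$, and set $\ell_0=R_0$. There are finitely many possibilities for the tree and this list, and we fix one of them. If $m=0$, then $X$ lies in a fixed ball and there is nothing to prove.

For $1\le k\le m$, a \emph{$k$-group} is a connected component of the tree deprived of $e_k,\dots,e_m$. It is \emph{outer} if it does not contain $x_0$. A $k$-group has diameter at most $n\ell_{k-1}$. By minimality of the tree, distinct $k$-groups are at distance at least $\ell_k$.

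Let $Q$ be an outer $k$-group and $z$ one of its points. Put $\eta_Q(x)=1-\prod_{i\in Q}\big(1-\eta((x-x_i)/\ell_k)\big)$, where $\eta\in\mathcal C^\infty_c(\cB(0,\frac12))$ equals $1$ near $0$. The test functions $\eta_Q$ and $(x-z)\eta_Q$ have Hessians $O(\ell_k^{-2})$ and $O(\ell_k^{-1})$. The first one gives $|b(Q)|\lesssim R_0^{-2}$, which forces $b(Q)=0$ if $R_0$ is large. With the second one we obtain
\begin{equation}\label{groups}
b(Q)=0,\qquad|M_Q|\lesssim1/\ell_k .
\end{equation}
Let $z_k$ be the lower endpoint of $e_k$, and $y_k$ the vector from the upper endpoint to $z_k$. Let $P_k$ be the set of vortices below $e_k$, and $q_k=M_{P_k}$. Since $P_k$ is a union of outer $k$-groups,
\begin{equation}\label{yq}
|y_k|=\ell_k,\qquad|q_k|\lesssim1/\ell_k .
\end{equation}

We call the $1$-groups \emph{blocks} and number them so that $z_k\in B_k$, with $z_0=x_0$. The $y_k$, together with the bounded vectors $u_i=x_i-z_k$ for the points of $B_k$ other than $z_k$, are linear coordinates on $\RR^{2n}$. For $k\ge1$ the block $B_k$ is neutral. So it has at least two vortices, and we may replace one of its $u_i$ by $M_{B_k}=\sum b_iu_i$. The passage from $(M_{B_k})_k$ to $(q_k)_k$ is triangular. We obtain linear coordinates $(y,q,v)$, where $v$ collects the remaining $u_i$ and is bounded. By~\eqref{yq}, the volume to be estimated is at most
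\[
C\prod_{k=1}^m\int_{R_0\le|y_k|\le2\Lambda/\eps}\frac{dy_k}{|y_k|^2}\lessapprox1 .
\]

For the second assertion, the truncation changes each term inside a block by $O(1)$. Two distinct blocks do not interact in $H^\flat$. One of them, say $B$, is neutral and has bounded diameter, so $\sum_{i\in B}b_i\log r_{ij}=O(1)$ for every $j$ in the other one.\qed

\subsubsection{Proof of Lemma~\ref{lem:shell}}
We keep the notation of Section~\ref{sec:tree}. Put $\nu_k=\lfloor\log(\ell_k/R_0)\rfloor$ and $g_k=\nu_k-\nu_{k-1}\ge0$. A \emph{cell} is the part of $\cA^\sharp$ on which the tree, the list of long edges and the integers $g_1,\dots,g_m$ are prescribed.

\medskip\noindent\textbf{Step 1: a constraint on the moments of inertia.} Suppose that $g_k$ is large. Using a cutoff in the variable $\log|x|$, choose a radial function $\chi$ equal to $1$ for $|x|\le n\ell_{k-1}$ and to $0$ for $|x|\ge\ell_k/2$, with $|\nabla^p\chi|\lesssim|x|^{-p}/g_k$ for $p=1,2$. The Hessian of $|x|^2\chi$ is $2\chi\,\mathrm{Id}+O(1/g_k)$. Hence $|x|^2\chi$ and $|x|^2(1-\chi)$ have bounded Hessians and seminorms $[\,\cdot\,]\lesssim1/g_k$. Note also that $\eps^2\lesssim1/g_k$, since $g_k\lesssim|\log\eps|$.

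The outer $k$-groups are $Q_k,\dots,Q_m$, where $Q_j$ has top vertex $z_j$. The test function $|x-z_j|^2\chi(x-z_j)$ gives
\begin{equation}\label{J}
J_j:=\sum_{i\in Q_j}b_i|x_i-z_j|^2=O(1/g_k),\qquad j\ge k .
\end{equation}
The test function $|x|^2(1-\chi(x))$ gives $\sum_{j\ge k}(J_j+2z_j\cdot M_{Q_j})=O(1/g_k)$. Now $z_j$ is, up to $O(\ell_{k-1})$, the sum of the $y_l$ with $l\ge k$ and $Q_j\subseteq P_l$. By~\eqref{groups},
\[
\sum_{j\ge k}z_j\cdot M_{Q_j}=\sum_{l\ge k}y_l\cdot q_l+O(\ell_{k-1}/\ell_k).
\]
We conclude that
\begin{equation}\label{strip}
\Big|\sum_{l\ge k}y_l\cdot q_l\Big|\lesssim\frac1{1+g_k},\qquad k=1,\dots,m .
\end{equation}
For bounded $g_k$ this follows directly from~\eqref{yq}.

\medskip\noindent\textbf{Step 2: the volume of a cell.} Fix $k$. Given $q$ and $y_{j+1},\dots,y_m$, the constraint~\eqref{strip} of index $j$ confines $y_j$ to a strip inside a disc of radius $Ce^{\nu_j}$. We integrate successively in $y_k,\dots,y_m$, with the other coordinates fixed. The result is at most
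\begin{equation}\label{fibre}
C\prod_{j\ge k}\frac{e^{\nu_j}}{|q_j|\,(1+g_j)} .
\end{equation}
Moreover, uniformly in $\bar q\in\RR^2$,
\begin{equation}\label{qint}
\int_{|q_j|\le Ce^{-\nu_j}}\frac{e^{\nu_j}}{|q_j-\bar q|}\,dq_j\lesssim1 .
\end{equation}
Each pair $(y_j,q_j)$ with $j<k$ ranges over a set of volume $O(1)$, and so does $v$. The cell thus has volume $O(W_k)$, where $W_k=\prod_{j\ge k}(1+g_j)^{-1}$. The sum of $W_1$ over all cells diverges logarithmically, so a further gain is needed.

\medskip\noindent\textbf{Step 3: choice of a gap.} Let $\Gamma$ be a large power of $2$, and consider the cells with $\Gamma\le\max_jg_j<2\Gamma$. We claim that their union meets $\{|H^\flat-h|\le1\}$ in a set of volume $O(\Gamma^{-c})$, for some $c>0$, uniformly in $h$ and $\eps$.

Set $\gamma_j=\Gamma^{(8n)^{j-n-1}}$ and let $k$ be the first index with $g_k\ge\gamma_k$. We treat each value of $k$ separately and write $\gamma=\gamma_k$. For $j<k$ we have $g_j<\gamma^{1/(8n)}$. So there are $O(\gamma^{1/8})$ choices for $(g_1,\dots,g_{k-1})$, and $\nu_{k-1}\lesssim\gamma^{1/8}$. The sum of $W_k$ over $g_k,\dots,g_m<2\Gamma$ is $O((\log\Gamma)^n)$. We distinguish two cases, which depend only on $k$, the tree and the list of long edges.

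\medskip\noindent\textbf{Step 4: some outer $k$-group $Q_p$ has at least three vortices.} By~\eqref{J}, $|J_p|\lesssim1/\gamma$. This constraint does not involve $y_k,\dots,y_m$, so it can be used after~\eqref{fibre}.

Suppose that $Q_p$ contains a long edge $e_j$, so that $j<k$. Varying $y_j$ translates the neutral cluster $P_j\cap Q_p$ and leaves the rest of $Q_p$ fixed. Thus $J_p$ is affine in $y_j$, with gradient $2M_{P_j\cap Q_p}=2(q_j-\bar q)$, where $\bar q$ is a sum of some $q_l$ with $l\ge k$. The vector $y_j$ is confined to a set of area $O\big(e^{\nu_j}/(\gamma|q_j-\bar q|)\big)$. By~\eqref{qint}, the cell has volume $O(W_k/\gamma)$.

Otherwise $Q_p$ is a block and $J_p=\sum b_i|u_i|^2$. This sum has at least two terms, and its coefficients add up to minus the intensity of $z_p$, which is not zero. The restriction of this quadratic form to $\{\sum b_iu_i=0\}$ is therefore non-degenerate. For fixed $q$, the function $J_p$ is then a polynomial of degree two in $v$ with a fixed non-zero quadratic part. Along a direction in which its second derivative is a non-zero constant, the condition $|J_p|\lesssim1/\gamma$ defines a set of length $O(\gamma^{-1/2})$. So the cell has volume $O(\gamma^{-1/2}W_k)$.

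In both situations the sum over the cells is $O\big(\gamma^{-3/8}(\log\Gamma)^n\big)$.

\medskip\noindent\textbf{Step 5: all the outer $k$-groups are pairs.} They are then the blocks $B_k,\dots,B_m$. Let $\pm\beta_j$ be the intensities in $B_j$, and $\delta_j=|M_{B_j}|/|\beta_j|$ its diameter. We have $M_{B_j}=q_j-\sum_lq_l$, where the sum runs over the long edges hanging from $B_j$. Let $j'$ be the smallest index of a $q$ occurring in this formula. Then $j'\ge k$ and $\delta_j\lesssim e^{-\nu_{j'}}$.

We discard two parts of the cell. The first is where $\delta_j\le e^{-\nu_{j'}-\sqrt\gamma}$ for some $j\ge k$. There $q_{j'}$ is confined to a disc of radius $Ce^{-\nu_{j'}-\sqrt\gamma}$, so by~\eqref{yq} the volume is $O(e^{-2\sqrt\gamma})$. The second is where two vortices of the $k$-group of $x_0$ are within $e^{-\sqrt\gamma}$ of each other. Taking as coordinates the positions in this group and $(y_j,q_j)_{j\ge k}$, we find a volume $O(e^{2n\nu_{k-1}-2\sqrt\gamma})$. Over all the cells, the discarded volume is $O(\Gamma^ne^{-\sqrt\gamma})$.

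On the rest of the cell,
\[
H^\flat=\sum_{j\ge k}\beta_j^2\,\nu_{j'}+O(\sqrt\gamma).
\]
Each $\nu_{j'}=g_1+\dots+g_{j'}$ contains the term $g_k$. Once the other $g_j$ are given, the condition $|H^\flat-h|\le1$ thus leaves $O(\sqrt\gamma)$ values of $g_k$. Each of them contributes a factor $(1+g_k)^{-1}\le1/\gamma$ to $W_k$. The sum over the cells is again $O\big(\gamma^{-3/8}(\log\Gamma)^n\big)$, and the claim of Step 3 is proved.

\medskip\noindent\textbf{Step 6: conclusion.} The cells with $m=0$ or $\max_jg_j<\Gamma$ lie in a ball $\cB_\Gamma\subseteq\RR^{2n}$ that does not depend on $\eps$. Summing the claim over the powers of $2$ gives
\[
V(h):=\sup_{0<\eps\le1/2}\cL^{2n}\big(\cA^\sharp\cap\{|H^\flat-h|\le1\}\big)\le\cL^{2n}\big(\cB_\Gamma\cap\{|H^\flat|\ge|h|-1\}\big)+C\Gamma^{-c}.
\]
So $V$ is bounded. Letting $|h|\to\infty$ and then $\Gamma\to\infty$ shows that $V(h)\to0$.\qed

\subsubsection{Proof of Lemma~\ref{lem:integral}}
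\textbf{Step 1: merging and erasing.} \emph{Merging} a non-neutral cluster $P$ means replacing it by one vortex of intensity $a(P)$ at its center. This changes $\sum a_i\varphi(x_i)$ by $O\big((\diam P)^2\|\nabla^2\varphi\|_\infty\big)$. So it maps $\Omega\cap\{\diam P\lesssim1\}$ into a set of type $\cA$, and $\Omega\cap\{\diam P\lesssim\eps\}$ into a set of type $\cA^\sharp$. The merged configuration and the relative positions inside $P$ are coordinates with Jacobian $1$.

\emph{Erasing} a neutral cluster of diameter $O(\eps)$ also leads to a set of type $\cA$, because $|\nabla\varphi(x)|\le|x|\,\|\nabla^2\varphi\|_\infty$ and $|x_i|\lesssim1/\eps$. These operations can be performed on several disjoint clusters. By Lemma~\ref{lem:volume}, the resulting configurations always fill a volume $\lessapprox1$.

\medskip\noindent\textbf{Step 2: proof of $(i)$.} In a term of $f_1$ we erase $P$. The relative positions in $P$ contribute $\eps^{2(\#P-1)}$, and the integral of $r_{il}^{-2}$ in $x_i$ over $\{\eps\le r_{il}\lesssim1/\eps\}$ is logarithmic. This term thus has an integral $\lessapprox\eps^{2(\#P-1)}$. Merging $P$ gives $\int_\Omega(f_2+f_3)\lessapprox\eps^2$.

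Consider a term of $f_4$ and put $Q=\{i,j,k,l\}$. Restrict it to the region where the smallest and the largest of $r_{ik},r_{il},r_{kl}$ have dyadic sizes $r$ and $R$. Two of these three distances are comparable to $R$, so the term is $O(\eps/(r^2R))$. The region has volume $\lessapprox\eps^2r^2$. To see this, merge $Q$ if it is non-neutral. If $Q$ is neutral, merge $\{i,j,k\}$, or $\{i,j,l\}$, or both $\{i,j\}$ and $\{k,l\}$, according to whether the smallest distance is $r_{ik}$, $r_{il}$ or $r_{kl}$. All these clusters are then non-neutral. The contribution of the region is therefore
\begin{equation}\label{four}
\lessapprox\eps^3/R .
\end{equation}
There are $O(|\log\eps|^2)$ regions and $R\gtrsim\eps$, which proves $(i)$.

\medskip\noindent\textbf{Step 3: the energy of a small neutral cluster.} Let now $\alpha=1$ and $\Omega_E=\Omega\cap\{|H|\le E\}$. By Lemma~\ref{lem:volume}, $H^\flat=O(1)$ on $\Omega_E$. Set $\beta=\min a_i^2$ and $\kappa=\beta/(N^2\max a_i^2)$. We claim that, for a small enough $\sigma\in(0,\kappa/4]$, the following holds on $\Omega_E$:
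\begin{quote}
$(\ast)$ if $Q$ is neutral and $\diam Q\le\eps^{1-\sigma}$, then two vortices outside $Q$ have intensities of the same sign and are at distance at most $\eps^\kappa$.
\end{quote}
Indeed, since $d\ge\eps$, the pairs inside $Q$ contribute $\big(\frac12\sum_{i\in Q}a_i^2+O(\sigma)\big)|\log\eps|$ to $H^\flat$. For $i,j\in Q$ and $l\notin Q$ we have $r_{il}\le2\eps^{-\sigma}r_{jl}$. By neutrality, the pairs with exactly one vortex in $Q$ contribute $O(1+\sigma|\log\eps|)$. The pairs outside $Q$ must then contribute at most $-\frac\beta2|\log\eps|$. Only pairs of the same sign give negative terms, and $(\ast)$ follows.

\medskip\noindent\textbf{Step 4: proof of $(ii)$.} For a neutral pair in $f_1$, we repeat Step 2 and also merge the pair given by $(\ast)$. This gains a factor $\eps^{2\kappa}$. Hence $\int_{\Omega_E}f_1\lessapprox\eps^{2+2\kappa}+\eps^4$.

Let $\Omega'$ be the part of $\Omega_E$ where some cluster $Q$ of four vortices has diameter at most $\eps^{1-\sigma}$. If $Q$ is non-neutral we merge it. If it is neutral, we merge three of its vortices, as well as the pair given by $(\ast)$. We get
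\[
\cL^{2N}(\Omega')\lessapprox\eps^{6-6\sigma}+\eps^{4-4\sigma+2\kappa}\lesssim\eps^{4+\sigma}.
\]
Since $f\lesssim\eps^{-2}$ on $\Omega$, it follows that $\int_{\Omega'}f=o(\eps^2)$. Outside $\Omega'$ we have $R\gtrsim\eps^{1-\sigma}$ in~\eqref{four}, so the integral of $f_4$ is $o(\eps^2)$ too.

There remain the terms of $f_2$ and $f_3$ on $\Omega_E\setminus\Omega'$. In such a term the distances inside $P$ are $\asymp\eps$. The other vortices are at distance at least $A\eps$ from $P$ if $P$ is a pair, and at least $\eps^{1-\sigma}/2$ if it is a triple. For $A$ large, their distances to the vortices of $P$ are thus comparable to their distances to its center. If $X'$ is the merged configuration, then
\[
H^\flat(X)=H^\flat(X')+\Theta_P\log\eps+O(1),\qquad\Theta_P=\sum_{\{i,j\}\subseteq P}a_ia_j .
\]
The configuration $X'$ lies in a set of type $\cA^\sharp$. The integral of the term over the relative positions in $P$ is $O(\eps^2)$, both for a pair and for a triple. By Lemma~\ref{lem:shell}, its full integral is at most
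\[
C\eps^2\sup\big\{V(h):|h+\Theta_P\log\eps|\le C\big\}.
\]
This is always $O(\eps^2)$, and it is $o(\eps^2)$ when $\Theta_P\ne0$. Finally, $\Theta_P$ vanishes only for resonant triples.\qed

\subsection{Proof of Lemma~\ref{lem:energy}}
The data with $d\le2\eps$ and diameter at most $D$ have measure $O(\eps^2)$. For the others, some distance, say $r_{12}$, passes from $2\eps$ to $\eps$ while the solution lies in
\[
U=\big\{r_{12}\le2\eps,\ |H|\le E,\ \diam\le D\big\}.
\]
We represent $\cY$ by the configurations with $x_N=0$, and put $y=x_1-x_2$. The Hamiltonian form of the equations gives
\[
\frac d{dt}r_{12}^2=-2\,WH,\qquad W:=\frac{y^\perp}{a_1}\cdot\nabla_{x_1}-\frac{y^\perp}{a_2}\cdot\nabla_{x_2}.
\]
By~\eqref{liouville} applied to $\eps^{-2}|WH|\one_U$, it suffices to prove that
\begin{equation}\label{flux}
\int_U|WH|\lesssim E\eps^4 .
\end{equation}

\noindent\textbf{Step 1: integration along the orbits of $W$.} These orbits are circles or straight lines. We use the following known fact. By Wilkie's theorem~\cite{Wilkie}, the real field with the exponential function is o-minimal. Consequently, in a family of sets definable in this structure, the number of connected components is bounded independently of the parameters~\cite[Chap.\,3]{vdD}.

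Real powers are definable, and so are $H$ and the families of circles and lines. Hence the intersection of $\{H=h\}$ with an orbit of $W$ has at most $n_0$ components, with $n_0$ independent of $h$ and of the orbit. By Sard's theorem these components are points for almost every $h$. For any injective smooth parametrization $\theta$ of the orbit, the area formula gives
\begin{equation}\label{variation}
\int|\partial_\theta H|\,\one_{\{|H|\le E\}}\,d\theta=\int_{-E}^E\#\{\theta:H=h\}\,dh\le2n_0E .
\end{equation}

\noindent\textbf{Step 2: the orbits that meet $U$.} On $U$ we have $|a_1a_2G(r_{12})|\ge c\,\eps^{1-\alpha}\ge2E$. Another term of $H$ must have at least a comparable size. So a second pair of vortices is at distance $O(\eps)$.

If $a_1+a_2\ne0$, we use as coordinates the center $z$ of $\{1,2\}$, the vector $y=re^{i\theta}$, and $x_3,\dots,x_{N-1}$. Then $W=(1/a_1+1/a_2)\partial_\theta$. The integral in $\theta$ is $O(E)$ by~\eqref{variation}, and the integral of $r\,dr$ is $O(\eps^2)$. Two of the points $z,x_3,\dots,x_N$ are at distance $O(\eps)$, which gives another factor $\eps^2$.

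If $a_1+a_2=0$, we use $y$ and $x_3,\dots,x_{N-1}$, and we write $x_1=(\xi y+\theta y^\perp)/|y|$ with $\xi,\theta\in\RR$. Then $W=a_1^{-1}|y|\,\partial_\theta$, and the integral in $\theta$ is $O(\eps E)$. Either two of $x_3,\dots,x_N$ are at distance $O(\eps)$, or $\xi=x_k\cdot y/|y|+O(\eps)$ for some $k\ge3$. So, for fixed $y$, the variables $(\xi,x_3,\dots,x_{N-1})$ lie in a set of measure $O(\eps)$. The integral in $y$ gives a factor $\eps^2$.

In both cases~\eqref{flux} holds.\qed

\subsection{Proof of Lemma~\ref{lem:lower}}
\textbf{Step 1: coordinates.} Let $P=\{1,2,3\}$, $z=x_2-x_1$, $r=|z|$ and $w=(x_3-x_1)/z$. Let $w_0\notin\RR$ be the value of $w$ for the given triangle. By homogeneity and~\eqref{triangle},
\[
L_P=r^2\,\mathsf l(w),\qquad H_P-h_0=r^{1-\alpha}\,\mathsf h(w),\qquad\mathsf l(w_0)=\mathsf h(w_0)=0,
\]
where $h_0$ is a constant, equal to $0$ if $\alpha>1$. The functions $p_1=|w|$ and $p_2=|w-1|$ are local coordinates near $w_0$. The Jacobian of $(\mathsf l,\mathsf h)$ with respect to them is $2a_1a_2a_3^2(p_1p_2^{-\alpha}-p_2p_1^{-\alpha})\ne0$. So $(\mathsf l,\mathsf h)$ are local coordinates too. The interactions inside $P$ contribute to $\frac d{dt}r^2$ the quantity
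\[
2a_3\,r^{1-\alpha}\,\mathrm{Im}(w)\,\big(p_2^{-1-\alpha}-p_1^{-1-\alpha}\big).
\]
Replacing $w_0$ by $\overline{w_0}$ if necessary, we may assume that it is negative near $w_0$.

\medskip\noindent\textbf{Step 2: backward trajectories.} Fix a small $\eta>0$ and then a small $r_0>0$. Let $\cN$ be the set where $w$ lies in the above chart and
\[
0<r\le r_0,\qquad|\mathsf l|\le2\eta,\qquad|\mathsf h|\le2\eta,\qquad|x_1|\le2,\qquad|x_k-10k|\le2\quad(k\ge4).
\]
On $\cN$, the velocities induced on the vortices of $P$ by the others differ from one another by $O(r)$. Therefore $-\frac d{dt}r^{1+\alpha}\asymp1$, $|\dot L_P|\lesssim r^2$, $|\dot H_P|\lesssim r^{1-\alpha}$, and $|\dot x_k|\lesssim r^{-\alpha}$ for all $k$. With $r$ as the variable,
\[
\Big|\frac{dL_P}{dr}\Big|\lesssim r^{2+\alpha},\qquad\Big|\frac{dH_P}{dr}\Big|\lesssim r,\qquad\Big|\frac{dx_k}{dr}\Big|\lesssim1 .
\]
Let $U_\eps\subseteq\cN$ be defined by
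\[
\eps/2\le r\le\eps,\qquad|\mathsf l|\le\eta,\qquad|H_P-h_0|\le\eta,\qquad|x_1|\le1,\qquad|x_k-10k|\le1\quad(k\ge4).
\]
Since $dx_2\,dx_3=r^2\,dz\,dw$, we have $\cL^{2N}(U_\eps)\gtrsim\eps^4\eps^{\alpha-1}$. Along a backward trajectory issued from $U_\eps$, and as long as it stays in $\cN$, the size $r$ increases, $|\mathsf l|$ and $|\mathsf h|$ are at most $\eta+Cr^{1+\alpha}$, and the displacements are $O(r)$. For $r_0$ small, the trajectory thus stays in $\cN$ until $r=r_0$. This takes at least a time $T>0$ independent of $\eps$.

\medskip\noindent\textbf{Step 3: counting.} For $t\in[T/2,T]$, the set $S^{-t}U_\eps$ is contained in $\mC_{T,\eps}$ and in $\cN\cap\{r\ge c\}$, which is a fixed compact subset of $\{d>0\}$. Moreover $S^{-t}U_\eps\cap U_\eps=\emptyset$ for $C\eps^{1+\alpha}\le t\le T$, because $r>\eps$ at such times. We can therefore choose at least $c\,\eps^{-1-\alpha}$ times in $[T/2,T]$ for which the sets $S^{-t}U_\eps$ are pairwise disjoint. They all have the measure of $U_\eps$, so their union has measure at least $c\,\eps^2$.\qed

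\end{document}
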